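\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\def\Z{\mathbb Z}\def\F{\mathbb F}\def\A{\mathbb A}\def\P{\mathbb P}
\def\V{\mathbb V}\def\G{\mathbb G}\def\E{\mathbb E}\def\1{\mathbf 1}
\def\Q{\mathsf Q}\def\ph{\mathord-}
\def\cc{\mathrm c}\def\g{\mathrm g}\def\s{\mathrm s}\def\p{\mathrm p}
\def\KO{\mathrm{KO}}\def\GW{\mathrm{GW}}\def\W{\mathrm W}\def\MS{\mathrm{MS}}
\def\Br{\mathrm{Br}}\def\Pic{\mathrm{Pic}}\def\Perf{\mathrm{Perf}}
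\def\QCoh{\mathrm{QCoh}}\def\Cat{\mathrm{Cat}}\def\Mod{\mathrm{Mod}}
\def\Ind{\mathrm{Ind}}\def\Loc{\mathrm{Loc}}\def\Gor{\mathrm{Gor}}
\def\Sm{\mathrm{Sm}}\def\map{\mathrm{map}}\def\Map{\mathrm{Map}}
\def\id{\mathrm{id}}\def\op{\mathrm{op}}\def\tC{\mathrm{tC}_2}
\def\simto{\xrightarrow{\sim}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\cl}{cl}

\title{K\"unneth and trace formulas in Grothendieck--Witt theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Grothendieck--Witt theory twisted by an invertible classical Poincar\'e--Azumaya algebra is represented by an invertible module over the non-$\A^1$-invariant motivic spectrum $\KO$, and we decide when two such modules are isomorphic. This answers a question of Hoyois and Land. Their companion question, on genuine twists by line bundles with involution, has a negative answer.

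The proofs rest on a symmetric monoidal embedding of a category of $\KO$-modules into localizing invariants of Poincar\'e categories. The same embedding computes motivic traces. It gives a quadratic Lefschetz formula with no condition on the fixed locus, and the Gauss--Bonnet formula of Levine and Raksit over an arbitrary base. Over a field of characteristic $2$, we deduce that the quadratic Euler characteristic of a smooth projective variety is determined by its rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to understand how Grothendieck--Witt theory interacts with tensor products and duals of motivic spectra. Hoyois and Land \cite{HL} have constructed a motivic $\E_\infty$-ring spectrum $\KO$, in the non-$\A^1$-invariant setting of \cite{AHI,atiyah}, which represents the Grothendieck--Witt theory of classical symmetric forms on derived algebraic spaces. No assumption on the prime $2$ is made there, and none is made here.

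Their construction has many twists. Every classical Poincar\'e--Azumaya algebra $\alpha\in\Br^\cc(S)$ gives a $\KO$-module $\KO_\alpha$, which encodes the hermitian K-theory of an Azumaya algebra with duality. If $S$ is bounded, every invertible sheaf with involution $\scr L$ gives a module $\KO^\g_{\scr L}$ over the genuine variant $\KO^\g$. When the twist comes from an invertible sheaf with trivial involution, the Thom isomorphism shows that these modules are invertible. The remaining cases are left open in \cite[Remark 9.15]{HL}, and we settle both of them.

Our method is to show that the functor from motivic spectra to localizing invariants, which is only oplax monoidal in \cite{HL}, is strictly monoidal for the classical Poincar\'e structures. Locally, every Poincar\'e--Azumaya algebra can then be traced back to a product of conics, by Merkurjev's theorem. A symmetric monoidal functor also preserves traces, and traces of Poincar\'e categories can be computed by Grothendieck duality.

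\begin{remark}[Earlier work]
For K-theory in the $\A^1$-invariant setting, comparisons between motivic spectra and noncommutative motives are due to Robalo \cite{Robalo} and Tabuada \cite{Tabuada}. The decomposition of a conic goes back to Quillen, and its form for Witt groups over $\Z[\frac12]$ is a case of the work of Xie \cite{Xie}.

Hoyois \cite{HoyoisTrace} computed motivic traces over fields when the fixed points are \'etale. Levine and Raksit \cite{LR} identified the quadratic Euler characteristic with Hodge cohomology over fields of characteristic not $2$; see also \cite{DJK} for the abstract Gauss--Bonnet formula and \cite{BW} for Euler numbers over more general bases. The proof in \cite{LR} compares two constructions of pushforwards, a step that we avoid. The use of correspondences to compute traces follows Ben-Zvi and Nadler \cite{BZN}.
\end{remark}

\begin{remark}[Scope]
These results complement \cite{HL} and depend on its constructions; they are of smaller scope than that paper. The other question raised there, whether the theory attached to the Tate Poincar\'e structure has a $\P^1$-delooping \cite[Remark 4.5]{HL}, is not answered. Nor do we compare motivic Gysin maps with Grothendieck duality transfers.
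\end{remark}

Here are our results. We write $\Loc_S$ for the category of Karoubi-localizing invariants of Poincar\'e categories over $S$, and $\scr R\colon\Loc_S\to\MS_S$ for the functor $\scr R^\cc_S$ of \cite{HL}, so that $\KO=\scr R(\GW)$.

\begin{theorem}\label{thm:intro}
Let $S$ be a qcqs derived algebraic space.
\begin{enumerate}
\item \textnormal{(Embedding)} There is a symmetric monoidal functor $\Mod_\KO(\MS_S)\to\Loc_S$, left adjoint to $\scr R$, which is fully faithful on the localizing subcategory generated by the modules $\KO\otimes M$ with $M$ dualizable.
\item \textnormal{(K\"unneth formula)} If $\alpha,\alpha'\in\Br^\cc(S)$ with $\alpha$ invertible, then
\[
\KO_\alpha\otimes_\KO\scr R(\scr F)_{\alpha'}\simto\scr R(\scr F)_{\alpha\otimes\alpha'}
\]
for every $\scr F\in\Loc_S$. The $\KO$-module $\KO_\alpha$ is invertible and stable under arbitrary base change. It is trivial if and only if $\alpha\simeq\scr O[n]$, where $n$ is a locally constant multiple of $4$ that vanishes at all points of characteristic $2$.
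\item \textnormal{(Genuine twists)} Over $\F_2[\epsilon]/\epsilon^2$, there is a line bundle with involution $\scr L$ such that the $\KO^\g$-module $\KO^\g_{\scr L}$ is not invertible.
\item \textnormal{(Trace formula)} Let $\pi\colon X\to S$ be smooth and projective and let $f$ be an $S$-endomorphism of $X$. The unit $\1\to\KO$ sends the trace of $f$ in $\MS_S$ to the class in $\GW^\cc_0(S)$ of the cohomology of the derived fixed locus of $f$, with its Grothendieck duality form. For $f=\id$, this is the class of $\bigoplus_j\pi_*\Omega^j_{X/S}[j]$ with the trace form.
\item \textnormal{(Characteristic $2$)} If $S$ is the spectrum of a field of characteristic $2$, the latter class is $\chi\cdot\langle1\rangle$, where $\chi=\sum_{i,j}(-1)^{i+j}\dim H^i(X,\Omega^j_X)$.
\end{enumerate}
\end{theorem}

\subsection*{Outline}
In Section~\ref{sec:tensor}, we compute tensor products of classical Poincar\'e categories. Section~\ref{sec:bridge} deduces Theorem~\ref{thm:intro}(i). In Section~\ref{sec:conics}, we relate Poincar\'e--Azumaya algebras to conics and prove Theorem~\ref{thm:intro}(ii,iii). Section~\ref{sec:traces} is about traces and proves Theorem~\ref{thm:intro}(iv,v).

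\subsection*{Conventions and notation}
\begin{itemize}
\item We keep the conventions of \cite{HL}. Thus categories are $\infty$-categories, algebraic spaces are decent, $\GW$ is Karoubi-localizing, and invariants may take large values. We write $\Q$ for Poincar\'e structures.
\item Unless stated otherwise, $S$ is a qcqs derived algebraic space. For $X$ qcqs and $\scr L\in\Pic^\dagger(X)$, we put
\[
[X,\scr L]=(\Perf(X),\Q^\cc_{\scr L}),\qquad [X]=[X,\scr O].
\]
By \cite[Proposition 3.8]{HL}, $\Q^\cc_{\scr L}=\map(\Sym^2(\ph),\scr L)$.
\item $\Cat^\p_S$ is the category of $[S]$-modules in idempotent complete Poincar\'e categories, with tensor product $\otimes_S$. The object attached to $\alpha\in\Br^\cc(S)$ in \cite[Variant 5.9]{HL} is denoted by $[\alpha]$.
\item We use Atiyah duality \cite{atiyah} only in the following form: if $X$ is smooth and projective over $S$, then $\Sigma^\infty_{\P^1}X_+$ is dualizable in $\MS_S$.
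\end{itemize}

\section{Tensor products of classical Poincar\'e categories}
\label{sec:tensor}

We first recall how to compute in $\Cat^\p_S$. The linear part of a Poincar\'e category $\scr C$ is represented by an object $\Lambda_{\scr C}\in\Ind(\scr C)$. A Poincar\'e functor $u\colon\scr C\to\scr D$ induces a functor $u_!$ on ind-objects and a map $u_!\Lambda_{\scr C}\to\Lambda_{\scr D}$. Since $u$ preserves dualities, it is an isomorphism as soon as this map and the underlying functor are.

By \cite[\S5.1]{hermitianI}, the linear part of a tensor product is the external product of the linear parts. By \cite[\S6.1]{hermitianI}, the Poincar\'e structure on a colimit is the colimit of the left Kan extensions. Applying this to the bar construction, we find
\begin{equation}\label{eqn:linear}
\Ind(\scr C\otimes_S\scr D)=\Ind(\scr C)\otimes_{\QCoh(S)}\Ind(\scr D),\qquad
\Lambda_{\scr C\otimes_S\scr D}=\Lambda_{\scr C}\boxtimes_{\Lambda_{[S]}}\Lambda_{\scr D}.
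\end{equation}

\begin{lemma}\label{lem:flat}
For every $\scr C\in\Cat^\p_S$, the functor $\scr C\otimes_S(\ph)$ preserves Poincar\'e--Karoubi sequences.
\end{lemma}

\begin{proof}
A nullsequence $\scr D'\xrightarrow{i}\scr D\xrightarrow{q}\scr D''$ is Poincar\'e--Karoubi if and only if it is a Karoubi sequence of stable categories, the structure on $\scr D'$ is restricted from $\scr D$, and the structure on $\scr D''$ is left Kan extended from $\scr D$. For bilinear parts the last two conditions are automatic, as $i$ and $q$ preserve dualities. They therefore amount to
\[
\Lambda_{\scr D'}\simto i^R\Lambda_{\scr D}\quad\text{and}\quad q_!\Lambda_{\scr D}\simto\Lambda_{\scr D''},
\]
where $i^R$ is right adjoint to $i_!$. The right adjoints of $i_!$ and $q_!$ preserve colimits, and they are $\QCoh(S)$-linear because $\Perf(S)$ is rigid. Tensoring with $\Ind(\scr C)$ thus preserves both adjunctions, with their units and counits. It follows that we again obtain a Karoubi sequence, and the two isomorphisms persist by \eqref{eqn:linear}.
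\end{proof}

\begin{proposition}[K\"unneth formula for classical Poincar\'e categories]\label{prop:kunneth}
Let $X$ and $Y$ be qcqs derived algebraic spaces over $S$, with invertible sheaves $\scr L$ and $\scr M$. Then the external product
\[
[X,\scr L]\otimes_S[Y,\scr M]\to[X\times_SY,\scr L\boxtimes\scr M]
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The underlying functor is an equivalence by \cite[\S9.4.2]{SAG}. The map on linear parts is a map of quasi-coherent sheaves on $X\times_SY$. Its formation commutes with \'etale localization on $X$, $Y$, and $S$, by \eqref{eqn:linear} and \cite[Proposition 3.10(i)]{HL}. We may thus assume that the three spaces are affine and, after a shift, that $\scr L$ and $\scr M$ are trivial.

For an animated ring $A$, let $\Lambda_A$ be the $\E_\infty$-ring underlying the linear part of $[\Spec A]$. By \eqref{eqn:linear}, we have to show that $A\mapsto\Lambda_A$ preserves pushouts. If $A$ is a polynomial ring, then $\Lambda_A=\tau_{\geq0}A^{\tC}$. The trivial action gives a natural $\E_\infty$-map $A\to\Lambda_A$ (which is not the Frobenius), hence a natural $\E_\infty$-map
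\[
A\otimes_\Z\Lambda_\Z\to\Lambda_A.
\]
It is an isomorphism: on homotopy rings it is the identity of $(A/2)[t]$, where $t$ has degree $2$. Both sides preserve sifted colimits in $A$ by \cite[Remark 3.5(iii)]{HL}, so they agree on all animated rings. The left-hand side preserves pushouts.
\end{proof}

\begin{lemma}\label{lem:twists}
If $\alpha,\alpha'\in\Br^\cc(S)$ and $\alpha$ is invertible, then $[\alpha]\otimes_S[\alpha']\to[\alpha\otimes\alpha']$ is an isomorphism.
\end{lemma}

\begin{proof}
The assignment $\alpha\mapsto[\alpha]$ commutes with base change \cite[Variant 5.9]{HL}, and $\Cat^\p_S$ is an \'etale sheaf in $S$ \cite[Proposition 3.10(iv)]{HL}. So we may assume that $\alpha=\scr O[n]$. Then $[\alpha]=(\Perf(S),\Sigma^n\Q^\cc)$, and both sides are obtained from $[\alpha']$ by applying $\Sigma^n$ to its Poincar\'e structure.
\end{proof}

\section{\texorpdfstring{$\KO$}{KO}-modules as localizing invariants}
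\label{sec:bridge}

In this section, we show that the adjunction defining $\KO$ is symmetric monoidal and we deduce a projection formula.

Let $\Loc_S$ be the category of spectrum-valued Karoubi-localizing invariants on $\Cat^\p_S$. For $\scr C\in\Cat^\p_S$, let $h^{\scr C}\in\Loc_S$ be the localization of $\Sigma^\infty_+\Map(\scr C,\ph)$, so that $\map(h^{\scr C},\scr F)=\scr F(\scr C)$. The contravariant functor $h$ takes Poincar\'e--Karoubi sequences to fiber sequences. By Lemma~\ref{lem:flat},
\[
\scr F_{\scr C}=\scr F(\scr C\otimes_S\ph)
\]
is localizing whenever $\scr F$ is. Day convolution therefore descends to $\Loc_S$, the functor $h$ is symmetric monoidal, and $\scr F_{\scr C}$ is the internal mapping object from $h^{\scr C}$ to $\scr F$. The unit $h^{[S]}$ is $\GW$ \cite[\S6]{HL}, \cite{hermitianIV}.

Restricted to smooth $S$-spaces, \cite[Construction 6.1 and Variant 6.5]{HL} provide an adjunction
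\[
\Phi\colon\MS_S\rightleftarrows\Loc_S:\!\scr R
\]
in which both functors preserve colimits. The left adjoint is the unique colimit-preserving oplax symmetric monoidal extension of $X\mapsto h^{[X]}$ that is compatible with $\P^1$-suspension, and it sends the pointed projective line to $h^{[S,\scr O[-1]]}$. The twisted spectra arise in the same way from $X\mapsto[\alpha_X]=[\alpha]\otimes_S[X]$, so that
\begin{equation}\label{eqn:twisted}
\scr R(\scr F)_\alpha=\scr R(\scr F_{[\alpha]}),\qquad \KO_\alpha=\scr R(\GW_{[\alpha]}).
\end{equation}

\begin{proposition}\label{prop:monoidal}
The functor $\Phi$ is symmetric monoidal.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:kunneth}, the functor $X\mapsto h^{[X]}$ is symmetric monoidal on qcqs smooth $S$-spaces. It satisfies Nisnevich descent and smooth blowup excision \cite[Corollaries 3.11 and 4.8]{HL}, and it sends the pointed projective line to an invertible object. By the universal property of $\MS_S$, it has a colimit-preserving symmetric monoidal extension. This extension is $\Phi$, by uniqueness.
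\end{proof}

The counit $\Phi(\KO)\to\GW$ is therefore an $\E_\infty$-map, and
\[
\Phi_\KO\colon\Mod_\KO(\MS_S)\to\Loc_S,\qquad N\mapsto\Phi(N)\otimes_{\Phi(\KO)}\GW,
\]
is a symmetric monoidal left adjoint to $\scr R$. Let $\scr M_S\subset\Mod_\KO(\MS_S)$ be the localizing subcategory generated by the modules $\KO\otimes M$ with $M\in\MS_S$ dualizable.

\begin{theorem}[Embedding theorem]\label{thm:embedding}
The functor $\Phi_\KO$ is fully faithful on $\scr M_S$. If $\scr G\in\Phi_\KO(\scr M_S)$, then
\[
\scr R(\scr G)\otimes_\KO\scr R(\scr F)\to\scr R(\scr G\otimes\scr F)
\]
is an isomorphism for every $\scr F\in\Loc_S$.
\end{theorem}

\begin{proof}
Consider the projection map
\begin{equation}\label{eqn:projection}
N\otimes_\KO\scr R(\scr F)\to\scr R(\Phi_\KO(N)\otimes\scr F).
\end{equation}
Suppose that $N=\KO\otimes M$ with $M$ dualizable. By Proposition~\ref{prop:monoidal}, we have for every $E\in\MS_S$
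\[
\map(E,M\otimes\scr R(\scr F))=\map(\Phi(E)\otimes\Phi(M)^\vee,\scr F)=\map(E,\scr R(\Phi(M)\otimes\scr F)),
\]
so that \eqref{eqn:projection} is an isomorphism. Since $\scr R$ preserves colimits, it is then an isomorphism for all $N\in\scr M_S$. For $\scr F=\GW$, this says that the unit $N\to\scr R\Phi_\KO(N)$ is an isomorphism, which is the first claim. The second claim is \eqref{eqn:projection} for $N=\scr R(\scr G)$.
\end{proof}

\section{Conics and the invertibility of twisted \texorpdfstring{$\KO$}{KO}}
\label{sec:conics}

We begin with a concrete description of the invertible objects of $\Br^\cc(S)$, that is, of the Poincar\'e--Azumaya algebras whose t-structure is not degenerate. By \cite[Summary 5.10]{HL}, the stack $\Pic(\Br^\cc)$ is the \'etale-local cokernel of the squaring map $\Pic\to\Pic^\dagger$. An invertible $\alpha$ is thus a pair $(\mathfrak G,\scr L)$, where $\mathfrak G$ is a $\G_m$-gerbe over $S$ and $\scr L$ is an invertible sheaf of weight $2$ on $\mathfrak G$. Writing $\Perf_1$ for perfect complexes of weight $1$, we get by descent
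\[
[\alpha]=\bigl(\Perf_1(\mathfrak G),\ \map(\Sym^2(\ph),\scr L)\bigr).
\]
The class of the gerbe defines a homomorphism $\cl$ in an exact sequence
\begin{equation}\label{eqn:class}
\pi_0\Pic^\dagger(S)\to\pi_0\Pic(\Br^\cc)(S)\xrightarrow{\cl}H^2_{\text{\'et}}(S,\G_m).
\end{equation}
Its image is killed by $2$, since $\mathfrak G$ carries a line bundle of weight $2$.

\begin{construction}[The Poincar\'e--Azumaya algebra of a conic]
Let $p\colon C\to S$ be a smooth conic, i.e., an \'etale form of $\P^1_S$. Let $\mathfrak G$ be the gerbe of line bundles of degree $1$ on $C$, banded so that the universal line bundle $\scr O(1)$ on $C\times_S\mathfrak G$ has weight $-1$. We write $p$ also for the projection to $\mathfrak G$. Then $p_*\scr O(-2)$ is an invertible sheaf of weight $2$, and we put
\[
\alpha_C=(\mathfrak G,p_*\scr O(-2)),\qquad \widetilde C=\fib(\Sigma^\infty_{\P^1}C_+\to\1)\in\MS_S.
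\]
The class $\cl(\alpha_C)$ is the Brauer class of $C$, and $\widetilde C$ is dualizable by Atiyah duality.
\end{construction}

\begin{lemma}\label{lem:conic}
For every smooth conic $C$ over $S$, we have $\Phi(\widetilde C)\simeq h^{[\alpha_C]}$.
\end{lemma}

\begin{proof}
Let $r\colon\Perf(C)\to\Perf_1(\mathfrak G)$ be the functor $N\mapsto p_*(N(-1))$. The canonical map
\[
\Sym^2p_*(N(-1))\to p_*\bigl((\Sym^2N)(-2)\bigr)
\]
makes $r$ an $[S]$-linear hermitian functor, and we obtain a nullsequence
\[
[S]\xrightarrow{p^*}[C]\xrightarrow{r}[\alpha_C].
\]
By Proposition~\ref{prop:kunneth}, its formation commutes with base change in $S$. Whether $r$ preserves dualities, and whether the sequence is Poincar\'e--Karoubi, can be checked \'etale-locally \cite[Remark 2.12 and Proposition 3.10(iv)]{HL}. For $C=\P^1_S$, this is the split Poincar\'e--Verdier sequence of \cite[Proposition 4.1(i) and Theorem 4.6]{HL}. Applying $h$, we get a fiber sequence $h^{[\alpha_C]}\to\Phi(\Sigma^\infty_{\P^1}C_+)\to\Phi(\1)$.
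\end{proof}

\begin{proposition}[Local structure of Poincar\'e--Azumaya algebras]\label{prop:local}
Let $\alpha\in\Br^\cc(S)$ be invertible. Nisnevich-locally on $S$, there are smooth conics $C_1,\dotsc,C_r$ and an integer $n$ such that
\[
\alpha\simeq\scr O[n]\otimes\alpha_{C_1}\otimes\dotsb\otimes\alpha_{C_r}.
\]
\end{proposition}

\begin{proof}
We may assume that $S$ is affine. Let $x\in S$. The $2$-torsion of the Brauer group of $\kappa(x)$ is generated by quaternion algebras. This is Merkurjev's theorem in characteristic not $2$ and Albert's theorem in characteristic $2$; see \cite[Chapters 8 and 9]{GS}. Hence $\cl(\alpha)$ restricts at $x$ to the sum of the classes of finitely many smooth plane conics. Lifting their equations, we get smooth conics $C_1,\dotsc,C_r$ over a neighborhood of $x$.

The class $\cl(\alpha)-\sum_i\cl(\alpha_{C_i})$ vanishes at $x$. On affine derived schemes, $H^2_{\text{\'et}}(\ph,\G_m)$ depends only on the classical truncation, because the higher homotopy sheaves of $\G_m$ are quasi-coherent. On rings, it preserves filtered colimits and takes the same value on a henselian local ring as on its residue field \cite[Th\'eor\`eme 11.7]{BrIII}. The class therefore vanishes on a Nisnevich neighborhood of $x$. By \eqref{eqn:class}, $\alpha$ differs there from $\bigotimes_i\alpha_{C_i}$ by an invertible sheaf, which is locally of the form $\scr O[n]$.
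\end{proof}

\begin{theorem}[Twisted K\"unneth formula]\label{thm:invertible}
Let $\alpha,\alpha'\in\Br^\cc(S)$ with $\alpha$ invertible, and let $\scr F\in\Loc_S$. Then the multiplication map
\[
\KO_\alpha\otimes_\KO\scr R(\scr F)_{\alpha'}\to\scr R(\scr F)_{\alpha\otimes\alpha'}
\]
is an isomorphism. In particular, $\KO_\alpha$ is an invertible $\KO$-module with inverse $\KO_{\alpha^{-1}}$. If $\alpha$ is decomposed as in Proposition~\ref{prop:local}, then
\[
\KO_\alpha\simeq\Sigma^n_{\P^1}\KO\otimes\widetilde C_1^\vee\otimes\dotsb\otimes\widetilde C_r^\vee.
\]
\end{theorem}

\begin{proof}
The spectra $\scr R(\scr F)_\alpha$ and their products commute with smooth base change \cite[\S6]{HL}, so the assertion is Nisnevich-local. We may thus assume that $\alpha$ is decomposed as in Proposition~\ref{prop:local}. Let
\[
M=\Sigma^{-n}_{\P^1}\widetilde C_1\otimes\dotsb\otimes\widetilde C_r.
\]
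This is a dualizable motivic spectrum, and $h^{[\alpha]}\simeq\Phi(M)$ by Lemma~\ref{lem:twists}, Proposition~\ref{prop:monoidal}, and Lemma~\ref{lem:conic}. Hence $h^{[\alpha]}$ is dualizable, with dual
\[
\GW_{[\alpha]}\simeq\Phi_\KO(\KO\otimes M^\vee),
\]
and the map $\GW_{[\alpha]}\otimes\scr F'\to\scr F'_{[\alpha]}$ is an isomorphism for every $\scr F'\in\Loc_S$. Under \eqref{eqn:twisted}, the multiplication map is the composite
\[
\scr R(\GW_{[\alpha]})\otimes_\KO\scr R(\scr F_{[\alpha']})\to\scr R(\GW_{[\alpha]}\otimes\scr F_{[\alpha']})\to\scr R(\scr F_{[\alpha]\otimes_S[\alpha']})\to\scr R(\scr F_{[\alpha\otimes\alpha']}).
\]
The first map is an isomorphism by Theorem~\ref{thm:embedding}, the second by the above, and the third by Lemma~\ref{lem:twists}. Finally, Theorem~\ref{thm:embedding} gives $\KO_\alpha\simeq\KO\otimes M^\vee$.
\end{proof}

Being local, the invertibility of $\KO_\alpha$ also holds when $S$ is not qcqs.

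\begin{corollary}[Base change]
Let $f\colon T\to S$ be a morphism of derived algebraic spaces and let $\alpha\in\Br^\cc(S)$ be invertible. Then $f^*\KO_\alpha\to\KO_{f^*\alpha}$ is an isomorphism.
\end{corollary}

\begin{proof}
We have $f^*\KO=\KO$ by \cite[Theorem 8.10]{HL}. By Theorem~\ref{thm:invertible}, these maps form a monoidal transformation between two symmetric monoidal functors $\Pic(\Br^\cc)(S)\to\Mod_\KO(\MS_T)$. Such a transformation is an isomorphism on dualizable objects.
\end{proof}

For the next two results, recall from \cite[\S1]{HL} that $\GW^\cc_{\scr O[2]}$ and $\GW^\cc_{\scr O[4]}$ of a ring are given in degree $0$ by nondegenerate alternating and quadratic forms, respectively. The former always have even rank, and so do the latter if $2=0$. Multiplication by the Bott element $\beta^4$ is a rank-preserving map $\GW^\cc_{\scr O[n+4]}\to\GW^\cc_{\scr O[n]}$, and it is an isomorphism if $2$ is a unit.

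\begin{proposition}\label{prop:picard}
Let $\alpha\in\Br^\cc(S)$ be invertible. Then $\KO_\alpha\simeq\KO$ as $\KO$-modules if and only if $\alpha\simeq\scr O[n]$, where $n$ is a locally constant multiple of $4$ that vanishes at all points of characteristic $2$.
\end{proposition}

\begin{proof}
The condition is sufficient, as $\beta^4$ is a unit over the locus where $n\neq0$. Conversely, write $\alpha=(\mathfrak G,\scr L_0[n])$ with $\scr L_0$ a line bundle, and suppose that $\KO_\alpha\simeq\KO$. By Theorem~\ref{thm:invertible}, there are classes $u\in\GW_0([\alpha])$ and $v\in\GW_0([\alpha^{-1}])$ with $uv=1$. Both have rank $\varepsilon=\pm1$.

Every class in $\GW_0$ is that of a Poincar\'e object, since $-[N,q]=[N,-q]+[\mathrm{hyp}(\Sigma N)]$. So there is a perfect complex $N$ of weight $1$ and rank $\varepsilon$ with $N\simeq N^\vee\otimes\scr L_0[n]$. Comparing ranks shows that $n$ is even. Comparing determinants then shows that $\det(N)^{\otimes\varepsilon}$ is a square root of $\scr L_0$ of weight $1$. This means that $\alpha\simeq\scr O[n]$.

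Over every residue field $k$ of $S$, we now have classes of odd rank in both $\GW^\cc_{\scr O[n]}(k)$ and $\GW^\cc_{\scr O[-n]}(k)$. If $n\neq0$, multiplying one of them by a power of $\beta^4$ gives a class of odd rank in $\GW^\cc_{\scr O[m]}(k)$, where $m\in\{2,4\}$ and $m\equiv n$ modulo $4$. This forces $m=4$ and $\operatorname{char}k\neq2$.
\end{proof}

\begin{proposition}[A noninvertible genuine twist]
Let $S=\Spec(\F_2[\epsilon]/\epsilon^2)$, and let $\scr L$ be $\scr O_S$ with the involution given by multiplication by $1+\epsilon$. Then $\KO^\g_{\scr L}$ is not an invertible $\KO^\g$-module.
\end{proposition}

\begin{proof}
Let $B$ be a smooth $\F_2[\epsilon]/\epsilon^2$-algebra. The Tate cohomology of $\mathrm C_2$ with coefficients in $\scr L_B$ is computed by the complex
\[
\dotsb\xrightarrow{\epsilon}B\xrightarrow{\epsilon}B\xrightarrow{\epsilon}\dotsb,
\]
which is exact because $B$ is flat. So $\scr L_B^{\tC}=0$, and $\Q^\g_{\scr L[n]}=\Q^\s_{\scr L[n]}$ on smooth $S$-schemes for all $n$. Hence $\KO^\g_{\scr L}=\KO^\s_{\scr L}$, on which $\beta^4$ acts invertibly \cite[Variant 7.13]{HL}.

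If $\KO^\g_{\scr L}$ were invertible, $\beta^4$ would also act invertibly on $\KO^\g$. Since $S$ is classical, we have $\KO^\g=\KO$ \cite[Proposition 3.12(ii)]{HL}. But $1\in\GW^\cc_0(S)$ is not a multiple of $\beta^4$, as nondegenerate quadratic forms over $S$ have even rank.
\end{proof}

\begin{remark}
For the same reason, the degenerate t-structures must be excluded in Theorem~\ref{thm:invertible}. The corresponding twists of the trivial algebra are the two Bott periodizations of $\KO$ \cite[Proposition 7.10]{HL}, which are not invertible if $S$ has a point of characteristic $2$.
\end{remark}

\section{Traces and the Gauss--Bonnet formula}
\label{sec:traces}

We now use Proposition~\ref{prop:monoidal} to compute traces. Let $\pi\colon X\to S$ be smooth and projective, of relative dimension $d$, and let $\omega=\pi^!\scr O=\Omega^d_{X/S}[d]$. For an $S$-endomorphism $f$ of $X$, we write
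\[
\tr^\GW(f)\in\GW^\cc_0(S)
\]
for the image of the trace of $\Sigma^\infty_{\P^1}f_+$ under the unit $\1\to\KO$, and we put $\chi^\GW(X/S)=\tr^\GW(\id)$. All products of spaces in this section are over $S$.

Let $\Gor_S$ be the symmetric monoidal category whose objects are pairs $(Y,\scr M)$, with $Y$ qcqs over $S$ and $\scr M\in\Pic^\dagger(Y)$. A morphism $(Y,\scr M)\to(Y',\scr M')$ is a span $Y\xleftarrow{g}Z\xrightarrow{q}Y'$ with an isomorphism $g^*\scr M\simeq q^!\scr M'$, where $q$ is proper, almost of finite presentation, and of finite Tor-amplitude. By \cite[Remark 9.6]{HL}, sending such a span to $q_*g^*$ defines a lax symmetric monoidal functor to Poincar\'e categories. It lifts to modules over the image of the unit, and the resulting functor
\begin{equation}\label{eqn:spans}
\Gor_S\to\Cat^\p_S,\qquad(Y,\scr M)\mapsto[Y,\scr M],
\end{equation}
is symmetric monoidal by Proposition~\ref{prop:kunneth}.

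If $q\colon D\to B$ is smooth and separated with a section $s$, the isomorphism $\scr O=s^!q^!\scr O$ makes $s_*\scr O$ a Poincar\'e object of $[D,q^!\scr O]$, compatibly with base change in $B$. For the first projection $p_1\colon X\times X\to X$ and the diagonal $\Delta$, we get a Poincar\'e object $\Delta_*\scr O$ with values in $p_1^!\scr O=p_2^*\omega$. For the zero section $e$ of a vector bundle $\V(\scr E)$, we get the Thom class of \cite[Definition 9.1]{HL}.

\begin{lemma}\label{lem:dual}
The object $(X,\scr O)$ is dualizable in $\Gor_S$, with dual $(X,\omega)$. The coevaluation and the evaluation are the spans
\[
(S,\scr O)\xleftarrow{\pi}X\xrightarrow{\Delta}(X\times X,p_2^*\omega)\quad\text{and}\quad(X\times X,p_1^*\omega)\xleftarrow{\Delta}X\xrightarrow{\pi}(S,\scr O),
\]
with the isomorphisms $\scr O=\Delta^!p_1^!\scr O=\Delta^!p_2^*\omega$ and $\Delta^*p_1^*\omega=\pi^!\scr O$.
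\end{lemma}

\begin{proof}
The intersection of $\Delta\times\id$ and $\id\times\Delta$ in $X\times X\times X$ is $X$. Hence both triangle composites lie over the identity span of $X$, and in particular they are isomorphisms.

Consider the composite on $(X,\scr O)$. The coevaluation enters through its pullback along the projection onto the first two factors, and this projection is left inverse to $\id\times\Delta$. The isomorphism attached to the composite is therefore
\[
\scr O\simeq\Delta^!p_2^*\omega\simeq\Delta^!p_1^!\scr O=\scr O,
\]
which is the identity by the definition of the coevaluation. Once one triangle identity holds, the other composite is idempotent. Being an isomorphism, it is also the identity.
\end{proof}

\begin{theorem}[Quadratic Lefschetz formula]\label{thm:lefschetz}
Let $f$ be an $S$-endomorphism of $X$ and let $\Gamma=(f,\id)\colon X\to X\times X$. Then
\[
\tr^\GW(f)=[\pi_*\Gamma^*\Delta_*\scr O]\in\GW^\cc_0(S).
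\]
By base change, the underlying complex is the cohomology of the structure sheaf of the derived fixed locus $X\times_{X\times X}X$.
\end{theorem}

\begin{proof}
The unit $\1\to\KO$ is the unit $\1\to\scr R\Phi(\1)$ of the adjunction. The map that it induces on $\pi_0\End(\1)$ is thus
\[
\Phi\colon\pi_0\End(\1)\to\pi_0\End(\GW)=\GW^\cc_0(S).
\]
By Proposition~\ref{prop:monoidal}, $\tr^\GW(f)$ is the trace of $h^{f^*}$ on $h^{[X]}$. The functors $h$ and \eqref{eqn:spans} are symmetric monoidal, and $h$ sends an endomorphism of $[S]$, which is the same as a Poincar\'e object, to its class in $\GW^\cc_0(S)$. It remains to compute the trace of $f^*$ on $[X]$. By Lemma~\ref{lem:dual}, this is the Poincar\'e object
\[
\pi_*\Delta^*(f\times\id)^*\Delta_*\scr O=\pi_*\Gamma^*\Delta_*\scr O.\qedhere
\]
\end{proof}

Let $e$ be the zero section of the tangent bundle $\V(\Omega_{X/S})$. Then
\[
e^*e_*\scr O=\Sym(\Omega_{X/S}[1])=\bigoplus_{j=0}^d\Omega^j_{X/S}[j]
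\]
is a Poincar\'e object of $[X,\omega]$, whose form is the product followed by the projection onto the top summand. We call its image under $\pi_*$ the \emph{Hodge cohomology of $X$ with the trace form}. This also fixes the sign of the trace form: the identification $q^!\scr O=\Omega_q^d[d]$ is used once for $\pi$ and once for the tangent bundle, so its sign convention cancels.

\begin{theorem}[Gauss--Bonnet formula]\label{thm:GB}
The class $\chi^\GW(X/S)\in\GW^\cc_0(S)$ is the class of $\bigoplus_j\pi_*\Omega^j_{X/S}[j]$ with the trace form.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lefschetz}, it suffices to show that $\Delta^*\Delta_*\scr O$ and $e^*e_*\scr O$ have the same class in $\pi_0\GW^\cc_\omega(X)$. We may assume that $d$ is constant.

We first note that the restrictions along the sections $0$ and $\infty$ agree on $\pi_0\GW^\cc_\omega(\P^1_X)$. Indeed, by the Thom isomorphism \cite[Theorem 9.2]{HL} for the trivial line bundle, every class is the sum of a class pulled back from $X$ and a class pushed forward along the section $1$. The latter restricts to zero along both $0$ and $\infty$.

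Consider the deformation to the normal bundle of $\Delta$: the blowup of $X\times X\times\P^1$ along $\Delta(X)\times0$, with the strict transform of $X\times X\times0$ removed. It is smooth over $\P^1_X$ via $p_1$, and the diagonal induces a section with conormal sheaf $\Omega_{X/S}\otimes\scr O([0])$. Pull it back along the map $t\mapsto t^2$ of $\P^1$. We get a smooth morphism $q\colon D\to\P^1_X$ with a section $s$ such that
\[
s^*q^!\scr O=\omega\otimes\scr O([0])^{\otimes2d}.
\]
Hence $s^*s_*\scr O\otimes\scr O([0])^{\otimes-d}$ is a Poincar\'e object of $[\P^1_X,\omega]$. Trivialize $\scr O([0])$ by $1$ at $\infty$ and by $t^{-1}$ at $0$. The fibers of $(q,s)$ at these two points are then $(p_1,\Delta)$ and the tangent bundle with its zero section, compatibly with the identifications of their conormal sheaves with $\Omega_{X/S}$. Our Poincar\'e object therefore restricts to $\Delta^*\Delta_*\scr O$ at $\infty$ and to $e^*e_*\scr O$ at $0$.
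\end{proof}

We conclude with the case that was not accessible before.

\begin{corollary}[Euler characteristics in characteristic $2$]
Let $X$ be a smooth projective scheme over a field $k$ of characteristic $2$. Then
\[
\chi^\GW(X/k)=\Bigl(\sum_{i,j}(-1)^{i+j}\dim_kH^i(X,\Omega^j_X)\Bigr)\cdot\langle1\rangle\quad\text{in }\GW(k).
\]
\end{corollary}

\begin{proof}
An element of $\GW(k)$ is determined by its rank and its Witt class, and the ranks agree by Theorem~\ref{thm:GB}. Since $2=0$ in $\W(k)$, it suffices to show that the Witt class $w$ of $\chi^\GW(X/k)$ is a multiple of $\langle1\rangle$.

Over a field, classical and homotopy symmetric L-theory agree in degree $0$ \cite[\S1.3]{hermitianIII}. Surgery on the positive truncation then shows that the Witt class of a Poincar\'e object is that of the form on its zeroth homology. By Theorem~\ref{thm:GB}, $w$ is thus the class of $\bigoplus_jH^j(X,\Omega^j)$. We may assume that $X$ has pure dimension $d$. The summands with $j>d/2$ span an isotropic subspace. So $w=0$ if $d$ is odd, and $w=[H^m(X,\Omega^m)]$ if $d=2m$.

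Assume that $d=2m$. Let $\varphi$ be the Frobenius of $k$ and let $X'$ be the base change of $X$ along $\varphi$. The Hodge and conjugate spectral sequences
\[
E_1^{j,i}=H^i(X,\Omega^j_X)\Rightarrow H^{i+j}_{\mathrm{dR}}(X/k),\qquad
E_2^{i,j}=H^i(X',\Omega^j_{X'})\Rightarrow H^{i+j}_{\mathrm{dR}}(X/k)
\]
are multiplicative, as is the Cartier isomorphism used to write the second one \cite[Theorem 7.2]{Katz}. The Cartier operator on top forms is the Grothendieck trace of the relative Frobenius \cite[\S1.3]{BK}. Hence the trace maps of $X$ and of $X'$ are induced by one and the same linear form on $H^{2d}_{\mathrm{dR}}(X/k)$.

In both spectral sequences, Serre duality and the Leibniz rule now show that every page carries a perfect pairing for which the differential is self-adjoint. In particular, $E_{r+1}^{m,m}=B^\perp/B$, where $B\subset E_r^{m,m}$ is the isotropic subspace of boundaries. Likewise, $E_\infty^{m,m}=F^\perp/F$, where $F\subset H^d_{\mathrm{dR}}(X/k)$ is the step of the filtration just below the middle graded piece. Such reductions do not change Witt classes, so
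\[
w=[H^d_{\mathrm{dR}}(X/k)]=[H^m(X',\Omega^m_{X'})]=\varphi^*w.
\]
Finally, $\W(k)$ is additively generated by the forms $\langle a\rangle$, and $\varphi^*\langle a\rangle=\langle a^2\rangle=\langle1\rangle$.
\end{proof}

\end{document}
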